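\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Proper Bayes minimax shrinkage estimation\\ in three and four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the estimation of a location vector under squared error loss, the known proper Bayes minimax estimators require dimension at least five, and for normal errors there are none in lower dimensions. We show that this critical dimension is not universal. Every smooth, rapidly decreasing error density has an arbitrarily small contamination under which proper Bayes minimax estimators exist in dimension three, the lowest dimension possible. For one such contamination of the normal, they include multiple shrinkage estimators towards any finite set of targets that retain, at every parameter value, almost all the risk reduction of their improper normal theory counterparts. In dimension four, a perturbation with uniformly small derivatives is enough. No perturbation is needed in a classical model: a four-dimensional mean has a proper Bayes minimax estimator when the errors are uniform on a ball of unknown radius and there are enough residual degrees of freedom. In the other direction, we prove that five dimensions are necessary for a large class of normal variance mixture errors, whatever the prior. Our constructions use oscillating priors, whose tails can be lightened at very little cost in risk.
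\end{abstract}

\section{Introduction}

Suppose that we observe $X=\theta+Z$ in $\R^d$, where the error $Z$ has a known density with mean zero and finite variance, and that an estimator $\delta(X)$ of $\theta$ is judged by its quadratic risk
\begin{equation}
R(\theta,\delta)=\E_\theta|\delta(X)-\theta|^2 .
\end{equation}
The usual estimator $\delta_0(X)=X$ is minimax with constant risk $\E|Z|^2$, so an estimator is minimax exactly when its risk nowhere exceeds this constant.

Two critical dimensions govern the problem. The first is three. Stein \cite{stein1956} found that $\delta_0$ is inadmissible for normal errors when $d\ge3$. This threshold does not depend on normality: under moment conditions on the error density, $\delta_0$ is admissible for $d\le2$ \cite{stein1959,js1961} and inadmissible for $d\ge3$ \cite{brown1966}. The second critical dimension is five. For normal errors, Strawderman constructed minimax estimators that are Bayes under proper priors when $d\ge5$ \cite{s1971}, and showed that there are no spherically symmetric ones when $d=3,4$ \cite{s1972}; see also Brown \cite{brown1971}. His construction has been extended to unknown variance \cite{s1973}, to wider classes of priors \cite{fsw1998}, and to normal variance mixture errors \cite{maruyama2003,fks2008}. Most recently, Bhagwat, Strawderman and George \cite{bsg2026} obtained proper Bayes versions of George's minimax multiple shrinkage estimators \cite{george1986}, which shrink adaptively towards several targets. None of these constructions goes below dimension five.

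There is a familiar reason to expect five to be as universal as three. According to the heuristics of Brown \cite{brown1979}, for any errors with identity covariance, a prior with tails $|\theta|^{-b}$ gives a Bayes estimate close to $(1-b/|x|^2)x$ for large $x$. Minimaxity then requires $b\le2(d-2)$ and propriety requires $b>d$. These are compatible only if $d>4$. Must a statistician with three or four parameters therefore choose between a proper prior and minimaxity?

In this paper we show that the answer depends on the error distribution. We give what appear to be the first proper Bayes minimax estimators of an unrestricted location vector under squared error loss in dimensions three and four. For independent errors, an arbitrarily small contamination of any smooth, rapidly decreasing density suffices in dimension three. Near the normal, the resulting estimators can shrink towards any number of targets, with a risk reduction at each target that is bounded below regardless of their separation. In dimension four we obtain log-concave examples uniformly close to the normal, and also the canonical linear model with errors uniform on a ball of unknown radius. Dimension three cannot be lowered: for $d\le2$, admissibility makes $\delta_0$ the only minimax estimator, and it is not proper Bayes. We also show that the barrier at five does hold beyond the normal model, for a large class of normal variance mixtures and for all priors.

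The heuristic above assumes that the prior varies slowly. Our priors oscillate, with a phase that drifts as $|\theta|$ grows. They place the strong shrinkage required by propriety on thin layers of the sample space. These layers have substantial marginal probability, but they add almost nothing to the frequentist risk at any $\theta$. That fine structure or an auxiliary coordinate can alter a critical dimension has precedents, for admissibility, in Blackwell's discrete examples \cite{blackwell1951} and in Berger's work on nuisance coordinates \cite{berger1976}.

In Section \ref{s:osc}, we derive a risk expansion for oscillating priors and the identity on which our constructions rest (Lemma \ref{l:id}). In Section \ref{s:taper}, we use it to lighten the tails of a given improper prior. In Section \ref{s:low}, we construct the error densities and obtain the main existence results (Theorems \ref{t:main} and \ref{t:four}). Section \ref{s:mult} treats multiple shrinkage (Theorem \ref{t:mult}), and Section \ref{s:ball} treats spherically symmetric errors with unknown scale (Theorem \ref{t:ball}). Finally, in Section \ref{s:none}, we prove the nonexistence result (Theorem \ref{t:none}).

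\section{Bayes shrinkage estimation under oscillating priors}\label{s:osc}

We write $\jp{x}=(1+|x|^2)^{1/2}$, $D^j$ for the array of $j$th derivatives in $x$, and $\nabla^2$ for the Laplacian. The notation $F\asymp G$ means that $F/G$ is bounded above and below by positive constants, and $C$ denotes a constant that may change from line to line. Prior densities need not be normalized. The Bayes estimator under a prior density $\pi$ is
\begin{equation}\label{bayes}
\delta_\pi(x)=x-\frac{\E[Z\,\pi(x-Z)]}{\E[\pi(x-Z)]}.
\end{equation}

Let $Z$ have moments of all orders, and let $U$ be a random element of the circle $\T=\R/\mathbf Z$ such that
\begin{equation}\label{ph1}
\E[Z\mid U]=0,\qquad \E[ZZ^\top\mid U]=v(U)I_d .
\end{equation}
For functions $q$ on $\T$, put
\[
Aq(u)=\E\,q(u-U),\qquad Bq(u)=\E[v(U)q(u-U)],
\]
and define $A^*$ and $B^*$ in the same way with $u+U$ in place of $u-U$. We call $U$ a \emph{phase with rate} $\kappa>0$ if (\ref{ph1}) holds and
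\begin{equation}\label{ph2}
Bq'=\kappa(Aq-Bq)\quad\text{for all smooth }q .
\end{equation}
Taking $q=1$ shows that $\E v(U)=1$, so all four operators are averages. Applying (\ref{ph2}) to $q(-\,\cdot)$ gives
\begin{equation}\label{ph3}
B^*q'=-\kappa(A^*q-B^*q).
\end{equation}
We assume in this section and the next that $U$ is a phase. Examples are given in Sections \ref{s:low} and \ref{s:ball}.

For a smooth positive function $\Pi$ on $\R^d\times\T$, define
\begin{align*}
g_\Pi(x,u)&=-\frac{\E[Z\,\Pi(x-Z,u-U)]}{\E[\Pi(x-Z,u-U)]},\\
\Delta_\Pi(\theta,u)&=\E\left[2Z^\top g_\Pi(\theta+Z,u+U)+|g_\Pi(\theta+Z,u+U)|^2\right].
\end{align*}
If $U=\xi^\top Z$ modulo 1 for a fixed vector $\xi$, then by (\ref{bayes}) the oscillating prior $\pi(\theta)=\Pi(\theta,\xi^\top\theta)$ satisfies
\begin{equation}\label{link}
\delta_\pi(x)=x+g_\Pi(x,\xi^\top x),\qquad R(\theta,\delta_\pi)-R(\theta,\delta_0)=\Delta_\Pi(\theta,\xi^\top\theta).
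\end{equation}

Let $a\ge1$ and $\ell(x)=(a^2+|x|^2)^{1/2}$. We call $\Pi$ \emph{regular at scale $a$ with constant $K$} if, for all $x,u,u'$,
\[
\Pi(x,u')\le K\,\Pi(x,u),\qquad |D^j\Pi(x,u)|\le K\ell(x)^{-j}\,\Pi(x,u)\quad(1\le j\le4).
\]
With the operators acting on the variable $u$, put
\[
\gamma=\frac{\nabla B\Pi}{A\Pi},\qquad \mathcal L\Pi=2B^*(\dv\gamma)+A^*(|\gamma|^2).
\]
The next lemma is a risk expansion of the kind used by Brown \cite{brown1966,brown1979}, with a periodic variable added as in homogenization theory \cite{blp1978}.

\begin{lemma}\label{l:exp}
If $\Pi$ is regular at scale $a$ with constant $K$, then $|D^jg_\Pi|\le C\ell^{-j-1}$ for $0\le j\le2$, and
\[
|\Delta_\Pi(\theta,u)-\mathcal L\Pi(\theta,u)|\le C\ell(\theta)^{-3},
\]
where $C$ depends only on $K$ and the distribution of $Z$.
\end{lemma}

\begin{proof}
The integral of $1/\ell$ along a segment of length $s$ is at most $2\log(1+s)$. Hence the ratios $\Pi(x+z,u')/\Pi(x,u)$ and $\ell(x+z)/\ell(x)$, and their reciprocals, are at most $C\jp{z}^C$. Since $Z$ has all moments, the expectation of each Taylor remainder below has the order of the corresponding derivative bound at the base point.

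Write $O_k$ for a function whose $x$-derivatives of order $j=0,1,2$ are bounded by $C\ell^{-k-j}$. Then $\gamma=O_1$. Expanding in $Z$ with $U$ held fixed, and using (\ref{ph1}),
\[
\E[\Pi(x-Z,u-U)]=(1+O_1)A\Pi,\qquad -\E[Z\,\Pi(x-Z,u-U)]=(\gamma+O_2)A\Pi .
\]
The first expectation is also at least $A\Pi/C$. Thus $g_\Pi=\gamma+O_2$, which gives the derivative bounds. A second expansion, again using (\ref{ph1}), gives
\[
\E[Z^\top g_\Pi(\theta+Z,u+U)]=\E[Z^\top Dg_\Pi(\theta,u+U)Z]+O(\ell^{-3})=B^*(\dv\gamma)+O(\ell^{-3}),
\]
and likewise $\E|g_\Pi(\theta+Z,u+U)|^2=A^*(|\gamma|^2)+O(\ell^{-3})$.
\end{proof}

For a prior $H=e^w$ that does not depend on $u$, we have $\mathcal LH=2\nabla^2w+|\nabla w|^2=4\nabla^2\sqrt H/\sqrt H$, which is Stein's expression \cite{stein1981}. In particular, the prior
\[
H_{a,b}(x)=(a^2+|x|^2)^{-b/2},\qquad b>0,
\]
has $\mathcal LH_{a,b}=-2bd/\ell^2+b(b+4)|x|^2/\ell^4$, and it is regular at scale $a$ with a constant free of $a$. Lemma \ref{l:exp} therefore gives
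\begin{equation}\label{base}
\Delta_{H_{a,b}}(\theta)\le-\frac{b(2d-4-b)-C/a}{a^2+|\theta|^2}.
\end{equation}
The following identity shows what changes when the prior is allowed to oscillate.

\begin{lemma}\label{l:id}
Let $w$ and $\chi$ be smooth on $\R^d$, let $q$ be smooth and positive on $\T$, and let $\rho$ be a constant. Put $r=Bq/Aq$, $\Phi=w+\rho\chi$ and
\[
\Pi(x,u)=e^{w(x)+(\rho-1)\chi(x)}\,q\big(u+\Phi(x)/\kappa\big).
\]
Then, with all functions on $\T$ evaluated at $u+\Phi(x)/\kappa$, we have $\gamma=\nabla w+(\rho-r)\nabla\chi$ and
\begin{equation}\label{id}
\mathcal L\Pi=\mathcal L(e^w)+2(\rho-B^*r)\left(\nabla^2\chi+\nabla w^\top\nabla\chi+\rho|\nabla\chi|^2\right)+\left(A^*(r^2)-\rho^2\right)|\nabla\chi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{ph2}),
\[
\nabla B\Pi=e^{\Phi-\chi}\{(\nabla\Phi-\nabla\chi)Bq+(Aq-Bq)\nabla\Phi\},
\]
so that $\gamma=\nabla\Phi-r\nabla\chi$. Hence $\dv\gamma=\nabla^2\Phi-r\nabla^2\chi-\kappa^{-1}r'\,\nabla\Phi^\top\nabla\chi$. Using (\ref{ph3}),
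\begin{align*}
B^*(\dv\gamma)&=\nabla^2\Phi-(B^*r)\nabla^2\chi+(A^*r-B^*r)\nabla\Phi^\top\nabla\chi,\\
A^*(|\gamma|^2)&=|\nabla\Phi|^2-2(A^*r)\nabla\Phi^\top\nabla\chi+A^*(r^2)|\nabla\chi|^2 .
\end{align*}
The terms in $A^*r$ cancel in $\mathcal L\Pi$. Substituting $\Phi=w+\rho\chi$ gives (\ref{id}).
\end{proof}

The factor $e^{(\rho-1)\chi}$ changes the tails of the prior, and (\ref{id}) gives the cost. Suppose that $\rho>1$, that $r$ never exceeds $\rho$ by much, and that the average $B^*r$ is everywhere close to $\rho$. Then the cost is almost nothing, even though $r$ may be far below $\rho$ on a small set. This situation cannot arise when $Z$ is independent of $U$, for then $A=B$ and $r=1$.

\section{Tapering improper priors}\label{s:taper}

We say that a prior density $H$ on $\R^d$ has \emph{index} $b>0$ if it is regular at scale 1 and
\[
\nabla\log H(x)=-b\,x/|x|^2+O(|x|^{-2})\qquad(|x|\to\infty).
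\]
Then $H\asymp\jp{x}^{-b}$. The prior $H_{a,b}$ has index $b$, and so does any finite mixture of its translates. We now attach an oscillating tail to such a prior.

\begin{lemma}\label{l:taper}
Let $H$ have index $b$, let $q$ and $r$ be as in Lemma \ref{l:id}, and let $\rho>1$ and $c>0$. Put
\begin{equation}\label{cost}
\mathcal E=\max_{0\le s\le c}\;\max_{\T}\left\{2s(\rho-B^*r)(b-d+2+\rho s)+s^2\left(A^*(r^2)-\rho^2\right)\right\}.
\end{equation}
For every $\eta>0$ and $a\ge1$ there is a function $\Pi\asymp\jp{x}^{-b-(\rho-1)c}$, regular at scale 1 and equal to $H$ for $|x|\le a$, such that
\[
\Delta_\Pi(\theta,u)\le\Delta_H(\theta)+\frac{\mathcal E+\eta}{a^2+|\theta|^2}\qquad\text{for all }\theta,u .
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. For $J\ge1$ and $L\ge a$, put $y(x)=J^{-1}\log(|x|/L)$ and
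\[
t(x)=\zeta(y(x)),\qquad \chi(x)=-cJ\int_{-\infty}^{y(x)}\zeta(y'-1)\,dy' .
\]
With $w=\log H$, define
\begin{equation}\label{prior}
\Pi(x,u)=H(x)\,e^{(\rho-1)\chi(x)}\left\{1-t(x)+t(x)\,q\!\left(u+\frac{w(x)+\rho\chi(x)}{\kappa}\right)\right\}.
\end{equation}
Thus the oscillation is switched on first and the taper afterwards. This function has the stated tails and equals $H$ for $|x|\le L$. The $j$th derivatives of $w$, $\chi$ and $t$ are $O(\jp{x}^{-j})$ for $1\le j\le4$, uniformly in $J$ and $L$. So $\Pi$ is regular at scale 1 with a constant free of $J$ and $L$. The constants below are also free of $J$ and $L$.

Fix $|\theta|\ge1$. The first two derivatives of $t$ are $O(J^{-1}|x|^{-1})$ and $O(J^{-1}|x|^{-2})$. Replacing $t(x)$ by the constant $t=t(\theta)$ therefore changes $\mathcal L\Pi(\theta,u)$ by $O(J^{-1}|\theta|^{-2})$. After this replacement, Lemma \ref{l:id} applies with $1-t+tq$ in place of $q$. If $y(\theta)\le1$, the derivatives of $\chi$ vanish at $\theta$, and (\ref{id}) reduces to $\mathcal LH$. If $y(\theta)>1$, then $t=1$, and with $s=c\,\zeta(y(\theta)-1)$ we have
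\[
\nabla\chi=-\frac{s\theta}{|\theta|^2},\qquad \nabla^2\chi+\nabla w^\top\nabla\chi=\frac{s(b-d+2)+O(J^{-1}+|\theta|^{-1})}{|\theta|^2}.
\]
In both cases, applying Lemma \ref{l:exp} to $\Pi$ and to $H$ gives
\[
\Delta_\Pi(\theta,u)-\Delta_H(\theta)\le\frac{\mathcal E+C/J+C/|\theta|}{|\theta|^2}.
\]
We can therefore fix $J$ and $L_0$ so that the required bound holds for $|\theta|\ge L_0$ and all $L\ge a$.

Now let $L\to\infty$. For $|x|\le L$ we have $\Pi(x-Z,\cdot)\le C\jp{Z}^CH(x)$, and $\Pi(x-Z,\cdot)=H(x-Z)$ unless $|x-Z|>L$. Hence $g_\Pi\to g_H$ uniformly on compact subsets of $\R^d\times\T$. Also $|g_\Pi|\le C$ by Lemma \ref{l:exp}. So $\Delta_\Pi\to\Delta_H$ uniformly for $|\theta|\le L_0$ and $u\in\T$. Since $\mathcal E\ge0$, the bound holds there too when $L$ is large.
\end{proof}

In dimension four, the priors $H_{a,b}$ with $b<4$ come arbitrarily close to propriety, so a slight taper is enough.

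\begin{corollary}\label{c:four}
Let $d=4$, and suppose that $\min_{\T}B^*(Bq/Aq)>1$ for some smooth positive $q$. Then there are $b'>4$, $c_0>0$ and a function $\Pi\asymp\jp{x}^{-b'}$, regular at scale 1, such that $\Delta_\Pi(\theta,u)\le-c_0\jp{\theta}^{-2}$ for all $\theta,u$.
\end{corollary}

\begin{proof}
Take $\rho=\min B^*r$ and $b=4-(\rho-1)c/2$, with $c$ so small that $b\ge2$. The first term in (\ref{cost}) is nonpositive, so $\mathcal E\le c^2\max r^2$, whereas $b(4-b)\ge(\rho-1)c$. Fix $c$ so that $\mathcal E<b(4-b)$. Apply Lemma \ref{l:taper} to $H_{a,b}$ with $a$ large and $\eta$ small, and use (\ref{base}). The tail exponent is $b'=4+(\rho-1)c/2$.
\end{proof}

\section{Proper Bayes minimax estimators below dimension five}\label{s:low}

Call $f$ a \emph{standard density} if it is a probability density on $\R$ with mean 0 and variance 1 that belongs to the Schwartz class of smooth, rapidly decreasing functions. ``Under $f$'' means that $Z_1,\ldots,Z_d$ are independent with density $f$, so that the minimax risk is $d$. We shall adjust a given standard density so that
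\begin{equation}\label{U}
U=(Z_1+\cdots+Z_d)/h\pmod 1
\end{equation}
is a phase, where $h>0$ is small.

For a Schwartz function $f$, define $[f]=([f]_0,[f]_1,[f]_2)^\top$ on $\T$ by
\[
[f]_j(u)=h\sum_{z\in h(u+\mathbf Z)}z^jf(z),\qquad\text{so that}\qquad \int z^jq(z/h)f(z)\,dz=\int_\T[f]_j\,q .
\]
By Poisson summation, for fixed $f$ the function $[f]_j-\int z^jf$ and each of its derivatives tend to zero uniformly, faster than any power of $h$, as $h\to0$.

\begin{lemma}\label{l:phase}
Let $\alpha$ be a smooth probability density on $\T$, and let $\beta(u)=\int_0^\infty\kappa e^{-\kappa s}\alpha(u-s)\,ds$. Suppose that $f\ge0$ is a Schwartz function with $[f]=(\alpha,0,\beta)^\top$. Then $f$ is a standard density, and under $f$ the variable (\ref{U}) is a phase with rate $\kappa$. The operator $A$ is convolution with $\alpha^{*d}$. Moreover $e^{-\kappa}\le\beta\le e^\kappa$, and for $q\ge0$ both $Bq$ and $B^*q$ lie between $e^{-\kappa}\int q$ and $e^{\kappa}\int q$.
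\end{lemma}

\begin{proof}
Since $\int\alpha=\int\beta=1$, the density $f$ is standard. The variables $U_i=Z_i/h$ modulo 1 have density $\alpha$, with $\E[Z_i\mid U_i]=0$ and $\E[Z_i^2q(U_i)]=\int\beta q$. By independence,
\[
\E[Zq(U)]=0,\qquad \E[ZZ^\top q(U)]=I_d\int_\T(\beta*\alpha^{*(d-1)})\,q .
\]
So (\ref{ph1}) holds, and $B$ is convolution with $\beta*\alpha^{*(d-1)}$. Since $\beta'=\kappa(\alpha-\beta)$, (\ref{ph2}) holds. Finally, $\beta$ is the convolution of $\alpha$ with the function $\kappa e^{-\kappa s}/(1-e^{-\kappa})$, $0\le s<1$, which lies between $e^{-\kappa}$ and $e^\kappa$.
\end{proof}

\begin{lemma}\label{l:corr}
Let $f_0$ be a standard density. For all small $h$ and every smooth $y:\T\to\R^3$ there is a smooth function $\mathcal Cy$, supported in a bounded interval, with
\[
[\mathcal Cy]=y,\qquad |\mathcal Cy|\le C\|y\|_\infty f_0,\qquad \|\mathcal Cy\|_{C^j}\le C_jh^{-j}\|y\|_{C^j}.
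\]
The interval and the constants do not depend on $h$ or $y$.
\end{lemma}

\begin{proof}
Fix a nonzero smooth function $\vartheta$ of compact support with $0\le\vartheta\le f_0$. As $h\to0$, the matrix $G(u)=([\vartheta]_{i+j}(u))_{i,j=0}^2$ converges, with all its derivatives, to the positive definite matrix $(\int z^{i+j}\vartheta)$. Take $\mathcal Cy(z)=\vartheta(z)\,(1,z,z^2)\,G(z/h)^{-1}y(z/h)$.
\end{proof}

We can now state our main result. After a small contamination of the errors, the tails of a prior can be made as light as we please at almost no cost in risk.

\begin{theorem}\label{t:main}
Let $d\ge3$, $0<b<b'$ and $0<\epsilon<1$, and let $f_0$ be a standard density. There is a standard density $f\ge(1-\epsilon)f_0$ with the following property. For every prior $H$ of index $b$ and every $a\ge1$, there is a smooth prior density $\pi\asymp\jp{\theta}^{-b'}$, equal to $H$ for $|\theta|\le a$, such that under $f$
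\begin{equation}\label{main}
R(\theta,\delta_\pi)\le R(\theta,\delta_H)+\frac{\epsilon}{a^2+|\theta|^2}\qquad\text{for all }\theta\in\R^d .
\end{equation}
Moreover $\int\jp{z}^j|f-f_0|\le C_j\epsilon$ for each $j$, where $C_j$ depends only on $j$ and $f_0$.
\end{theorem}

\begin{proof}
Let $h$ be small, $\kappa\le h$ and $\tau<1/(2d+2)$. Let $\psi\le1/\tau$ be a smooth probability density supported in $[-\tau,\tau]$, regarded also as a density on $\T$. Put
\[
f_1(z)=(1-h)f_0(z)+\psi(z/h),\qquad \alpha=1-h+h\psi,
\]
and let $\beta$ be as in Lemma \ref{l:phase}. For $|u|\le1/2$,
\[
[f_1]_j(u)=(1-h)[f_0]_j(u)+h(hu)^j\psi(u),
\]
and $|u|\psi(u)\le1$. Hence $y=(\alpha,0,\beta)^\top-[f_1]$ satisfies $\|y\|_\infty\le Ch$, with $C$ depending only on $f_0$. Set $f=f_1+\mathcal Cy$. Then
\[
[f]=(\alpha,0,\beta)^\top,\qquad f\ge(1-Ch)f_0,\qquad \int\jp{z}^j|f-f_0|\le C_jh .
\]
Fix $h\le\epsilon$ with $Ch\le\epsilon$. Lemma \ref{l:phase} now applies, and it remains to choose $\kappa$ and $\tau$.

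Take $q=(1+\psi)/2$, $\rho=(1-h^d/2)^{-1}$ and $c=(b'-b)/(\rho-1)$. Neither $\rho$ nor $c$ depends on $\kappa$ or $\tau$. Since $\alpha^{*d}=1-h^d+h^d\psi^{*d}$,
\[
Aq=\frac1\rho+\frac{h^d}{2}\,\psi^{*(d+1)} .
\]
Thus $Aq\ge1/\rho$, with equality outside an arc of length $(2d+2)\tau$. By Lemma \ref{l:phase}, $r\le e^\kappa\rho$ everywhere and $r\ge e^{-\kappa}\rho$ outside this arc. Consequently
\[
A^*(r^2)\le e^{2\kappa}\rho^2,\qquad e^{-2\kappa}\{1-(2d+2)\tau\}\rho\le B^*r\le e^\kappa\rho .
\]
The constant $\mathcal E$ in (\ref{cost}) therefore tends to zero as $\kappa,\tau\to0$. Fix $\kappa$ and $\tau$ so that $\mathcal E\le\epsilon/2$. This determines $f$, independently of $H$ and $a$. Lemma \ref{l:taper} with $\eta=\epsilon/2$, together with (\ref{link}), gives (\ref{main}).
\end{proof}

\begin{corollary}\label{c:three}
Let $d\ge3$ and $0<\epsilon<1$, and let $f_0$ be a standard density. There are a standard density $f\ge(1-\epsilon)f_0$ and a proper prior $\pi$ such that, under $f$, $R(\theta,\delta_\pi)<d$ for all $\theta$. They can be chosen so that $\pi$ has any prescribed finite number of moments.
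\end{corollary}

\begin{proof}
Take $b=d-2$, any $b'>d$, and $H=H_{a,b}$. Since $b(2d-4-b)=(d-2)^2>\epsilon$, the claim follows from (\ref{base}) and (\ref{main}) when $a$ is large.
\end{proof}

These estimators are admissible, being unique Bayes rules with finite Bayes risk. Their form can be read from Lemma \ref{l:id}. Outside thin layers, $r$ is close to $\rho$ and they shrink about as much as $\delta_H$. On the layers they shrink much more strongly.

In dimension four the spike $\psi$ is not needed.

\begin{theorem}\label{t:four}
Let $d=4$, $j\ge0$ and $0<\epsilon<1$, and let $f_0$ be a standard density. There are a standard density $f$ with $|f-f_0|\le\epsilon f_0$ and $\|f-f_0\|_{C^j}\le\epsilon$, and a proper prior $\pi$, such that under $f$ we have $R(\theta,\delta_\pi)<4$ for all $\theta$. Moreover $f=f_0$ outside a bounded interval that depends only on $f_0$.
\end{theorem}

\begin{proof}
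Take $\alpha(u)=1+h^{j+1}\cos2\pi u$. For every $\kappa$, the function $\beta-1$ is a sinusoid of period 1 and amplitude at most $h^{j+1}$. Hence $y=(\alpha,0,\beta)^\top-[f_0]$ has $\|y\|_{C^j}\le Ch^{j+1}$. By Lemmas \ref{l:phase} and \ref{l:corr}, we can fix $h$ so that $f=f_0+\mathcal Cy$ is a standard density as close to $f_0$ as required, for every $\kappa$.

Let $q=1+\frac12\cos2\pi u$. Then $Aq$ is nonconstant, has integral 1 and does not depend on $\kappa$. By Jensen's inequality, $\int1/Aq>1$. So $B^*r\ge e^{-2\kappa}\int1/Aq>1$ for small $\kappa$. Now apply Corollary \ref{c:four} and (\ref{link}).
\end{proof}

\begin{example}[Log-concave errors]
Let $f_0$ be the standard normal density $\phi$, and take $j=2$. For small $\epsilon$ we have $(\log f)''\le-1/2$. Thus four means have a proper Bayes minimax estimator under strongly log-concave densities $f$ for which $f/\phi$ is uniformly as close to 1 as we like.
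\end{example}

\section{Minimax multiple shrinkage estimators under contaminated normal errors}\label{s:mult}

Fix $d\ge3$, $\lambda>0$ and $0<b<d-2$. Given targets $\theta_1,\ldots,\theta_k$ and positive weights $w_1,\ldots,w_k$ summing to one, let
\begin{equation}\label{mix}
H=\sum_{i=1}^kw_iH_i,\qquad H_i(\theta)=(\lambda+|\theta-\theta_i|^2)^{-b/2}.
\end{equation}
This prior is superharmonic and improper. Its formal Bayes estimator $\delta_*$ for normal errors is one of George's minimax multiple shrinkage estimators \cite{george1986}. We denote its risk reduction for normal errors by $G_*(\theta)=d-R(\theta,\delta_*)$, and put
\[
\omega(\theta)=\frac1{H(\theta)}\sum_{i=1}^k\frac{w_iH_i(\theta)}{\jp{\theta-\theta_i}^2}.
\]

\begin{lemma}\label{l:stable}
There are positive constants $c_1$, $C$ and $j$, depending only on $d,\lambda,b$, for which the following statements hold.
\begin{enumerate}
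\item $G_*\ge c_1\omega$.
\item Let $p$ be an error density on $\R^d$ with mean zero, and suppose that $\eta=\int\jp{z}^j|p-\phi^{\otimes d}|\le1$. Then the risk reduction $G_p$ of $\delta_H$, with both the estimator and the risks computed under $p$, satisfies $|G_p-G_*|\le C\eta\,\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing term by term, translation by $z$ changes each of $H$ and $\omega H$, and hence $\omega$, by a factor of at most $C\jp{z}^C$. Also $|D^2H|\le C\omega H$, and $|\nabla H|\le C\omega^{1/2}H$ by the Cauchy--Schwarz inequality. Since
\[
\nabla^2H_i=-b\,\frac{d\lambda+(d-2-b)|\theta-\theta_i|^2}{(\lambda+|\theta-\theta_i|^2)^2}\,H_i,
\]
we have $-\nabla^2H\ge\omega H/C$. The normal marginal $m=\phi^{\otimes d}*H$ thus satisfies $-\nabla^2m\ge\omega m/C$. Stein's risk formula \cite{stein1981}, $G_*(\theta)=\E_\theta[-2\nabla^2m/m+|\nabla m|^2/m^2]$, proves the first statement.

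Under $p$ we have $\delta_H(x)=x+g_p(x)$ with $g_p=n_p/m_p$, where
\[
m_p=p*H\asymp H,\qquad n_p(x)=\int\!\!\int_0^1zz^\top\nabla H(x-sz)\,ds\,p(z)\,dz .
\]
The functions $m_p$, $\nabla m_p$, $n_p$ and $Dn_p$ are linear in $p$. For $j$ large they are bounded by $C\int\jp{z}^j|p|$ times $H$, $\omega^{1/2}H$, $\omega^{1/2}H$ and $\omega H$, respectively. It follows that $|g_p|\le C\omega^{1/2}$ and $|Dg_p|\le C\omega$, and that these two functions differ from their normal counterparts by at most $C\eta\,\omega^{1/2}$ and $C\eta\,\omega$. The second statement now follows from
\[
G_p(\theta)=-\int\left\{2\int_0^1z^\top Dg_p(\theta+sz)z\,ds+|g_p(\theta+z)|^2\right\}p(z)\,dz .\qedhere
\]
\end{proof}

\begin{theorem}\label{t:mult}
For every $0<\epsilon<1$ there is a standard density $f\ge(1-\epsilon)\phi$ with the following property. For every $k$ and all targets and weights, there is a proper prior $\pi$ such that, under $f$,
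\[
d-R(\theta,\delta_\pi)\ge(1-\epsilon)\,G_*(\theta)>0\qquad\text{for all }\theta\in\R^d .
\]
In particular $\delta_\pi$ is minimax, and $R(\theta_i,\delta_\pi)\le d-(1-\epsilon)c_1w_i$ at each target, whatever the distances between the targets.
\end{theorem}

\begin{proof}
Take $f$ from Theorem \ref{t:main} with $f_0=\phi$, $b'=d+1$, and a small $\epsilon'\le\epsilon$ in place of $\epsilon$. Then $p=f^{\otimes d}$ has $\eta\le C\epsilon'$. The prior (\ref{mix}) has index $b$. Choose $a^2\ge1+\max_i|\theta_i|^2$, so that $(a^2+|\theta|^2)^{-1}\le2\omega(\theta)$. By (\ref{main}) and Lemma \ref{l:stable},
\[
d-R(\theta,\delta_\pi)\ge G_*(\theta)-C\epsilon'\omega(\theta)\ge(1-C\epsilon'/c_1)\,G_*(\theta).
\]
Choose $\epsilon'\le c_1\epsilon/C$, a choice that does not involve the targets or the weights. Finally, $H(\theta_i)\le H_i(\theta_i)$ gives $\omega(\theta_i)\ge w_i$.
\end{proof}

The prior in Theorem \ref{t:mult} is the mixture $\sum_iw_i\pi_i$ of the proper components $\pi_i=H_i\,\pi/H$. So $\delta_\pi$ is an adaptive convex combination of the single target Bayes estimators $\delta_{\pi_i}$, as in \cite{george1986,bsg2026}. As $a\to\infty$, each $\int\pi_i$ tends to infinity while the mass of a fixed ball stays bounded. Since $H_i/H_j\to1$ at infinity, the prior probabilities of the components tend to the prescribed $w_i$. The construction of \cite{bsg2026} flattens the components by an amount that grows with the separation of the targets. Here the components are unchanged on a ball containing all the targets.

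\section{Spherically symmetric errors with unknown scale}\label{s:ball}

A phase also arises without any adjustment of the errors, from the estimate of an unknown scale. Consider the canonical form of the linear model with spherically symmetric errors \cite{bs2012}, with four coefficients and $n$ residual degrees of freedom. Put $N=n+4$ and fix $\mu\ge0$. Let $(X,Y)\in\R^4\times\R^n$ have the Pearson type II density proportional to
\begin{equation}\label{ball}
\sigma^{-N}\left(N-\frac{|x-\theta|^2+|y|^2}{\sigma^2}\right)_+^{\mu},
\end{equation}
with $\theta\in\R^4$ and $\sigma>0$ unknown. For $\mu=0$ this is to be read as the uniform distribution on a ball. The loss is $|\delta-\theta|^2/\sigma^2$. The estimator $X$ has constant risk and is minimax, since it is minimax for each known $\sigma$.

Let $S=|Y|/\sqrt N$, $Z=(X-\theta)/\sigma$ and $T=N\log(\sigma/S)$. The pair $(Z,T)$ has density
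\[
p_N(z,t)\propto e^{-nt/N}\left\{N(1-e^{-2t/N})-|z|^2\right\}_+^\mu ,
\]
which vanishes unless $|z|^2\le2t$. By dominated convergence,
\begin{equation}\label{lim}
\int e^{t/4}\,|p_N-p_\infty|\,dz\,dt\to0,\qquad\text{where}\quad p_\infty(z,t)\propto e^{-t}(2t-|z|^2)_+^\mu .
\end{equation}

\begin{lemma}\label{l:gamma}
Let $(Z,T)$ have density $p_\infty$. Then $U=T/\kappa$ modulo 1 is a phase with rate $\kappa$. For small $\kappa$ it satisfies the hypothesis of Corollary \ref{c:four}.
\end{lemma}

\begin{proof}
Put $\nu=\mu+3$, and let $\Gamma_\nu$ be the gamma density with shape $\nu$ and unit scale. Then $T$ has density $\Gamma_\nu$, $\E[Z\mid T]=0$ and $\E[ZZ^\top\mid T]=(T/\nu)I_4$. So (\ref{ph1}) holds, and
\[
Aq(u)=\int\Gamma_\nu(t)\,q(u-t/\kappa)\,dt,\qquad Bq(u)=\int\Gamma_{\nu+1}(t)\,q(u-t/\kappa)\,dt .
\]
Since $\Gamma_{\nu+1}'=\Gamma_\nu-\Gamma_{\nu+1}$, integration by parts gives (\ref{ph2}).

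Let $\epsilon=|1+2\pi i/\kappa|^{-1}$ and $q=1+\frac12\cos2\pi u$. Then $Aq=1+s_1$ and $Bq=1+s_2$, where $s_1$ and $s_2$ are sinusoids of amplitudes $\epsilon^\nu/2$ and $\epsilon^{\nu+1}/2$. Hence
\[
r=1+s_2-s_1+s_1^2+O(\epsilon^{2\nu+1}).
\]
The operator $B^*$ multiplies the amplitude of every nonconstant harmonic by at most $\epsilon^{\nu+1}$. Therefore $B^*r=1+\epsilon^{2\nu}/8+O(\epsilon^{2\nu+1})$ uniformly on $\T$, and this exceeds 1 when $\kappa$ is small.
\end{proof}

\begin{theorem}\label{t:ball}
For each $\mu\ge0$ and all sufficiently large $n$, there is a proper prior on $(\theta,\sigma)$ in the model (\ref{ball}) whose Bayes estimator of $\theta\in\R^4$ has smaller risk than $X$ at every $(\theta,\sigma)$. This estimator is thus proper Bayes and minimax.
\end{theorem}

\begin{proof}
Fix $\kappa$ as in Lemma \ref{l:gamma}, and take $\Pi$, $b'$ and $c_0$ from Corollary \ref{c:four}. Throughout, $g_\Pi$ and $\Delta_\Pi$ refer to $p_\infty$, and $\E_N$ refers to $p_N$. Put $u(\sigma)=-(N/\kappa)\log\sigma$, so that $u(S)=u(\sigma)+U$ with $U=T/\kappa$. Give $(\theta,\log\sigma)$ the prior density
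\[
\sigma^{-4}e^{-|\log\sigma|}\,\Pi\big(\theta/\sigma,u(\sigma)\big),
\]
which is integrable because $b'>4$.

The pair $(X,S)$ is sufficient. Given $S=s$ and $X=sy$, we have $\sigma=se^{T/N}$ and $\theta/\sigma=e^{-T/N}y-Z$, and the posterior density of $(Z,T)$ is proportional to $p_N$ times the prior density. The Bayes estimator is $X$ minus the ratio of the posterior means of $Z/\sigma$ and $1/\sigma^2$. Since $\E_N[Z\mid T]=0$, it equals $X+Sg_N(X/S,S)$, where
\begin{equation}\label{gN}
g_N(y,s)=\frac{\E_N\left[\lambda_1\int_0^1ZZ^\top\nabla\Pi(e^{-T/N}y-\tau Z,\,u(s)-U)\,d\tau\right]}{\E_N\left[\lambda_2\,\Pi(e^{-T/N}y-Z,\,u(s)-U)\right]}
\end{equation}
and $\log\lambda_i=-(4+i)T/N+|\log s|-|\log s+T/N|$. In the same way, with $y=\theta/\sigma$, its risk minus the risk of $X$ is
\begin{equation}\label{DN}
\E_N\left[2\int_0^1Z^\top Dg_N\big(e^{T/N}(y+\tau Z),S\big)Z\,d\tau+e^{-2T/N}\big|g_N\big(e^{T/N}(y+Z),S\big)\big|^2\right].
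\end{equation}
If $p_N$ is replaced by $p_\infty$, and $\lambda_i$ and $e^{T/N}$ by 1, then (\ref{gN}) becomes $g_\Pi(y,u(s))$ and (\ref{DN}) becomes $\Delta_\Pi(y,u(\sigma))$. We now bound the effect of these replacements.

Suppose that $|G(x)|+\jp{x}|DG(x)|\le C\jp{x}^{-k}$ and $|z|^2\le2t$. Then $|G(y+z)|\le Ce^{t/8}\jp{y}^{-k}$. By the mean value theorem, for large $N$,
\begin{equation}\label{dil}
|G(e^{-t/N}y+z)-G(y+z)|+|G(e^{t/N}(y+z))-G(y+z)|\le CN^{-1}e^{t/8}\jp{y}^{-k}.
\end{equation}
Also $|\log\lambda_i|\le7T/N$, so $\lambda_i$, $\lambda_ie^{-T/N}$ and $e^{-2T/N}$ differ from 1 by at most $CN^{-1}e^{T/8}$. Apply (\ref{lim}) and (\ref{dil}) to $G=\Pi,\ D\Pi,\ D^2\Pi$. The numerator and denominator of (\ref{gN}) differ from those of $g_\Pi$ by $o(1)\jp{y}^{-b'-1}$ and $o(1)\jp{y}^{-b'}$. For their $y$-derivatives, these bounds hold with one more factor $\jp{y}^{-1}$. The denominator of $g_\Pi$ is $\asymp\jp{y}^{-b'}$. Hence, uniformly in $y$ and $s$,
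\[
|D^jg_N(y,s)-D^jg_\Pi(y,u(s))|\le o(1)\jp{y}^{-j-1},\qquad j=0,1 .
\]
Insert this in (\ref{DN}), and apply (\ref{lim}) and (\ref{dil}) to $G=g_\Pi$ and $G=Dg_\Pi$, as Lemma \ref{l:exp} permits. Uniformly in $(\theta,\sigma)$, the risk difference is
\[
\Delta_\Pi(y,u(\sigma))+o(1)\jp{y}^{-2}\le-(c_0-o(1))\jp{y}^{-2},
\]
which is negative for large $N$.
\end{proof}

\section{Nonexistence under normal variance mixture errors}\label{s:none}

We end by showing that for the normal distribution, and for many of its variance mixtures, no prior can achieve what the priors above do. Let $d\ge3$ and $Z\mid V\sim N_d(0,VI_d)$, where $V>0$ and $\E V^j<\infty$ for every positive and negative integer $j$. This includes all finite variance mixtures and the symmetric hyperbolic and normal inverse Gaussian distributions. After rescaling, $\E V=1$.

Let $\phi_v$ be the $N_d(0,vI_d)$ density, and put $p=\E\phi_V$ and $F=\E[V\phi_V]$. These are positive Schwartz densities with $\nabla F(z)=-zp(z)$. As observed by Berger \cite{berger1975}, $p\le CF$, because $F(z)/p(z)=\E[V\mid Z=z]$ is nondecreasing in $|z|$. For a probability measure $\pi$, put
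\[
m=p*\pi,\qquad M=F*\pi,\qquad W=\log M .
\]
Then $\delta_\pi(x)=x+g(x)$ with $g=\nabla M/m$, so that $\nabla W=(m/M)g$ and $|\nabla W|\le C|g|$.

Suppose that $\delta_\pi$ is minimax. Then $\E_\theta|g(X)|^2\le4d$. Integrating the risk difference against a smooth positive integrable function $\nu$ with $|\nabla\nu|\le C\nu$ gives $\int|g|^2(p*\nu)\le2\int g^\top(F*\nabla\nu)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{test}
\frac12\int|g|^2(p*\nu)\le\int g^\top(F*\nabla\nu)\le2\mathcal J(\nu),\qquad \mathcal J(\nu)=\int\frac{|F*\nabla\nu|^2}{p*\nu}.
\end{equation}
The next lemma shows that $g$ must be close to $\nabla W$. Its proof combines a logarithmic estimate in the manner of Moser \cite{moser1961} with the Fourier division used in Wiener's Tauberian theorem.

\begin{lemma}\label{l:grad}
If $\delta_\pi$ is minimax, then the mean oscillation of $W$ is bounded over all balls of radius at least 1, and
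\[
\int|g|\,\jp{x}^{-d}\,dx<\infty,\qquad \int|g-\nabla W|\,\jp{x}^{1-d}\,dx<\infty .
\]
\end{lemma}

\begin{proof}
For $L\ge1$ and $\nu=\jp{(x-x_0)/L}^{-2d}$ we have $p*\nu\ge\nu/C$ and $|F*\nabla\nu|\le C\nu/L$. So (\ref{test}) gives
\begin{equation}\label{morrey}
\int_{|x-x_0|\le L}|g|^2\le CL^{d-2}.
\end{equation}
Summing over dyadic annuli proves the first integral bound. Poincar\'e's inequality and $|\nabla W|\le C|g|$ prove the bound on the mean oscillation.

Let $W_x$ be the mean of $W$ over the unit ball $Q_x$ centered at $x$. Comparing means along a chain of doubling balls gives $e^{W_y}\le C\jp{x-y}^ke^{W_x}$ for some $k$. Since $M\ge\pi(Q_y)/C$ on $Q_y$,
\begin{equation}\label{harn}
\pi(Q_y)\le C\jp{x-y}^ke^{W_x}.
\end{equation}
Some $x'\in Q_x$ has $M(x')\ge e^{W_x}$. By (\ref{harn}) and the rapid decay of $F$, at least half of $M(x')$ is contributed by a ball of fixed radius about $x$. That ball has $\pi$-measure at least $e^{W_x}/C$, so $M(x)\ge e^{W_x}/C$. We may therefore replace $e^{W_x}$ by $M(x)$ in (\ref{harn}). It follows that
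\begin{equation}\label{harn2}
M(x-z)\le C\jp{z}^kM(x),\qquad \int\jp{x-\theta}^{-k-2d}\,\pi(d\theta)\le CM(x).
\end{equation}

The Fourier transforms of $p$ and $F$ agree at 0, so $\hat p(\xi)-\hat F(\xi)=i\xi^\top\Psi(\xi)$ for a smooth $\Psi$ that is bounded together with each of its derivatives. By Jensen's inequality, $\hat F(\xi)=\E[Ve^{-V|\xi|^2/2}]\ge e^{-C|\xi|^2}$. Let $\vartheta$ be smooth with compact support and equal to 1 near 0. For $\Lambda\ge1$, define a vector kernel $K$ by $\hat K(\xi)=\vartheta(\xi/\Lambda)\Psi(\xi)/\hat F(\xi)$. Then
\[
p-F=\sum_{j=1}^dK_j*\partial_jF+K_0,\qquad \hat K_0(\xi)=\{1-\vartheta(\xi/\Lambda)\}\{\hat p(\xi)-\hat F(\xi)\} .
\]
Bounding a fixed number of derivatives of these transforms in $L^1$ gives
\[
|K(z)|\le Ce^{C\Lambda^2}\jp{z}^{-k-2d},\qquad |K_0(z)|\le C\Lambda^{-4}\jp{z}^{-k-2d}.
\]
Convolving with $\pi$, and using (\ref{harn2}) and $|\nabla M|\le C|g|M$, we obtain
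\[
\left|\frac{m(x)}{M(x)}-1\right|\le Ce^{C\Lambda^2}\int\jp{z}^{-2d}|g(x-z)|\,dz+C\Lambda^{-4}.
\]
By (\ref{morrey}) and Minkowski's inequality, the root mean square of $m/M-1$ over $|x|\le L$ is at most $Ce^{C\Lambda^2}/L+C\Lambda^{-4}$. For large $L$, taking $\Lambda^2$ to be a small multiple of $\log L$ makes this $O(1/\log^2L)$. A second use of (\ref{morrey}) gives
\[
\int_{|x|\le L}|g-\nabla W|\le\frac{CL^{d-1}}{\log^2L},
\]
and summing over dyadic annuli completes the proof.
\end{proof}

\begin{theorem}\label{t:none}
For these errors, if $\pi$ is a probability measure and $\delta_\pi$ is minimax, then $\int\jp{\theta}^{d-4}\pi(d\theta)=\infty$. In particular, there is no proper Bayes minimax estimator when $d=3$ or $d=4$.
\end{theorem}

\begin{proof}
Let $\varrho\propto\jp{x}^{-2d}$ be a probability density, and let $\varrho_L(x)=L^{-d}\varrho(x/L)$. Let $P(t)=\int_{|x|\le t}\varrho$, and let $s_d$ be the area of the unit sphere. For $L\ge2$, take
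\[
\nu(x)=\int_{|x|}^\infty t^{1-d}\{P(t)-P(t/L)\}\,dt,\qquad\text{so that}\qquad -\nabla^2\nu=s_d(\varrho-\varrho_L).
\]
Since $1-P(t)\asymp t^{-d}$ for $t\ge1$, we have, uniformly in $L$,
\[
\nu\asymp\jp{x}^{2-d}\jp{x/L}^{-d},\qquad |D^j\nu|\le C\jp{x}^{-j}\nu\quad(j=1,2),\qquad |\nabla\nu|\le|x|^{1-d},
\]
and $(d-2)\nu=|x|^{2-d}\{1+O(1/|x|+|x|/L)\}$ for $1\le|x|\le L$. Taylor's theorem then gives
\[
|F*\nabla\nu-\nabla\nu|\le C\jp{x}^{-2}\nu,\qquad \frac1{p*\nu}\le\frac{1+C/\jp{x}}{\nu}.
\]
Consequently
\[
\mathcal J(\nu)\le\int\frac{|\nabla\nu|^2}{\nu}+C\le s_d(d-2)\log L+C .
\]
On the other hand, Lemma \ref{l:grad} and an integration by parts give
\[
\int g^\top(F*\nabla\nu)=\int\nabla W^\top\nabla\nu+O(1)=s_d\int W(\varrho-\varrho_L)+O(1).
\]
There is no boundary term, because $|W(x)|\le C\log(2+|x|)$ by (\ref{harn2}). Now (\ref{test}) yields
\[
\int W\varrho_L\ge-2(d-2)\log L-C .
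\]
By the bound on the mean oscillation, the mean of $W$ over the annulus $L<|x|\le2L$ differs from $\int W\varrho_L$ by $O(1)$. Jensen's inequality shows that the integral of $M$ over this annulus is at least $L^{4-d}/C$. Summing over dyadic $L$ gives $\int\jp{x}^{d-4}M(x)\,dx=\infty$. As $F$ has moments of all orders, this integral is at most $C\int\jp{\theta}^{d-4}\pi(d\theta)$.
\end{proof}

\section{Concluding remarks}

Stein's critical dimension three is the same for all well-behaved error densities. We have shown that Strawderman's critical dimension five is not. It holds for the normal variance mixtures of Section \ref{s:none}, but arbitrarily close to the normal there are errors for which propriety, minimaxity and effective multiple shrinkage can all be had as soon as shrinkage is possible at all.

The proofs point to a Fourier condition that separates the two situations. If $\xi^\top Z$ is a phase, then by (\ref{ph1}) the characteristic function of $Z$ has a critical point at $2\pi\xi$. The proof of Theorem \ref{t:none}, in contrast, depends on a lower bound for $\hat F$, and $\nabla\hat p(\xi)=-\xi\hat F(\xi)$. We have not characterized the error densities that admit a proper Bayes minimax estimator in dimension three or four. In particular, Theorem \ref{t:none} does not cover multivariate $t$ errors, and we have no spherically symmetric example in dimension three.

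Our results concern existence. The densities of Section \ref{s:low} are constructed for the purpose, and although the priors have the explicit form (\ref{prior}), we give no numerical values for $J$ and $L$, or for the degrees of freedom in Theorem \ref{t:ball}. It would be of interest to know how small these can be made.

\end{document}
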